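# Protecting a Quantum Finite Automaton with One Control Pulse per Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A custom square pulse lets the one-qubit Measure Once 1-way Quantum Finite Automaton (MO1QFA) for $\mathrm{MOD}^p$ read much longer words than default gates do. The supported length still grows only as $1/\eta$, where $\eta$ is the error per pulse, and we show that no pulse shape changes this. We pass this limit by encoding the automaton in a code that corrects $t$ errors and on which one square pulse per qubit performs the transition exactly. The supported length becomes $\Omega(\eta^{-(2t+1)/(t+1)})$ when the recovery circuit is as noisy as the pulses, and $\Omega(\eta^{-(t+1)})$ when it is accurate. For fixed $t$, we prove that $\Theta(\log p/\log\log p)$ qubits are necessary and sufficient. With multilevel systems, the optimal number of states is $(\log p)^{\Theta(t)}$. For large $p$, the protected automaton therefore remains smaller than any classical one. For $p=11$, the coherence times of IBM's Jakarta device and ideal recovery, the guaranteed length at 10% error is 22,600 symbols, against at most 2,065 for any one-qubit implementation. All results are proved in a stated noise model. No experiment or simulation is reported.

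---

Counting modulo a prime $p$ is the standard task on which quantum finite automata save memory. A classical automaton needs $p$ states, even if it is probabilistic with bounded error. A quantum one needs $O(\log p)$, or just two if a large one-sided error is tolerated [1, 2].

Such automata have been realized with photons [3] and on superconducting processors [4]. Later work has mostly shortened the circuit applied for each symbol [5–7]. Lussi et al. [8] reduced it to a single calibrated pulse of 17.8 ns. For $p=11$ and a 10% error threshold, this raised the supported word length from 58–66 to 539–795 symbols, the best superconducting result we know of with a physical rotation for each symbol. In all these implementations the errors add up from one symbol to the next.

Error correction can stop this accumulation [9], but general schemes replace the pulse by a compiled circuit. To keep one pulse per qubit, the rotation of order $p$ must be *transversal*, that is, a product of one-qubit gates. Qubit stabilizer codes allow only dyadic angles in transversal diagonal gates [10].

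Recent research has produced other codes with such rotations:

- Permutation-invariant codes reach high orders with a number of qubits linear in the order [11, 12].
- Seven-qubit codes reach every order up to 18 [13].
- Meiburg's good codes cover any fixed order $p$, using cells of about $p\log p$ qubits [14].

With unequal angles allowed, one can also write the digits of a code over $\mathbb Z_p$ in binary, which takes $O(t\log p)$ qubits. All these constructions have at least $p$ states, so the automaton loses its advantage. In the other direction, the order is known to be bounded in terms of the code parameters [15], and the total rotation angle is bounded below by the distance [12].

In this paper we construct protected automata with far fewer than $p$ states, prove matching lower bounds on their size, and bound their error on long words. To our knowledge, these are the first codes of distance at least three with a transversal rotation whose order is superexponential in the number of qubits.

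Section 1 recalls the automaton, and Section 2 defines the pulse-level model. Section 3 contains the constructions and their performance. Section 4 concludes. Logarithms are in base 2.

## 1 Measure Once 1-Way Quantum Finite Automaton

**Definition 1** ([1]). A unary MO1QFA consists of a finite-dimensional state space, an initial state $|q_0\rangle$, a unitary $U_a$ and a projector $P_{acc}$. It accepts the word $a^n$ with probability $f(n)=\|P_{acc}U_a^n|q_0\rangle\|^2$.

### 1.1 The $\mathrm{MOD}^p$ Language

Let $p$ be an odd prime, $\omega=e^{2\pi i/p}$, and $\mathrm{MOD}^p=\{a^n : p\mid n\}$. We write $M_p$ for the automaton run in [8]. It has
$$|q_0\rangle=|0\rangle,\qquad P_{acc}=|0\rangle\langle 0|,\qquad U_a=R_x(4\pi/p),$$
so $f(n)=\cos^2(2\pi n/p)$. The eigenvectors of $U_a$ are $|+\rangle$ and $|-\rangle$, with eigenvalues $\omega^{-1}$ and $\omega$.

As in [8], a device *supports length $L$ at threshold $\varepsilon$* if its acceptance probability is within $\varepsilon$ of $f(n)$ for all $n\le L$. We fix $0<\varepsilon<3/8$.

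## 2 Pulse-level Programming with an Encoded Memory

**Definition 2.** Let $t\ge1$. A *$t$-protected implementation* of an MO1QFA consists of an isometry $V$ from its state space into $m$ sites $\mathbb C^{q_1}\otimes\dots\otimes\mathbb C^{q_m}$, with all $q_i\ge2$, and one-site unitaries $U_i$, such that:

1. $(U_1\otimes\dots\otimes U_m)V=e^{i\varphi}VU_a$ for some phase $\varphi$;
2. $V^\dagger EV$ is a scalar for every operator $E$ acting on at most $2t$ sites.

Its *number of states* is $Q=\prod_i q_i$.

On qubits, each $U_i$ we construct is an $x$ rotation by a multiple of $2\pi/p$. It is therefore one square pulse of the kind calibrated in [8], with a common duration $\tau$ and a Rabi frequency of at most $\pi/\tau$.

Write $\mathcal V(\rho)=V\rho V^\dagger$, and let $\mathcal U_i$ be the channel of $U_i$. By condition 2 and the Knill–Laflamme theorem [16], there is a *recovery* channel $\mathcal R$ with $\mathcal R\mathcal N\mathcal V=\mathcal V$ for every channel $\mathcal N$ acting on at most $t$ sites.

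**Definition 3.** The *noisy device*, with parameters $\eta,\kappa,\sigma$ and $r\ge1$, operates as follows.

- It starts in $V|q_0\rangle$ and ends by measuring $VP_{acc}V^\dagger$. Errors in these two steps change any probability by at most $\sigma$ in total.
- For each symbol, site $i$ undergoes a channel within diamond distance $\eta$ of $\mathcal U_i$. The channel may vary with the site and with time. This covers relaxation, dephasing and miscalibration.
- After each symbol, with probability $1/r$, it applies a channel within diamond distance $\kappa$ of $\mathcal R$. It always does so after the last symbol.

The recovery is the identity on the code and its trigger has no memory, so all counting is done by the pulses. As usual for automata whose transitions are channels, the workspace discarded after a recovery is not counted in $Q$. Counting it would at most cube $Q$.

## 3 Constructions and Outcomes

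### 3.1 MO1QFA Code Mapping

**Theorem 1.** *For every odd prime $p$ and every $t\ge1$, the automaton $M_p$ has $t$-protected implementations*

*(a) on $O(t^2+t\log p/\log\log p)$ qubits;*

*(b) on multilevel sites, with $2^{O(t^2)}(\log p)^{O(t)}$ states;*

*(c) on $O(t+\log p)$ qubits.*

*(d) Moreover, for fixed $t$ and $\delta>0$, some MO1QFA that accepts members of $\mathrm{MOD}^p$ with certainty, and other words with probability at most $\delta$, has a $t$-protected implementation with $\exp((\log p)^{o(1)})$ states.*

We prove the main parts, (a) and (b), here. Parts (c) and (d) are proved in Appendix A. Throughout, $k=2t$.

The first step reduces the problem to a classical one. Placing codewords in modular charge sectors with matching moments follows [13]. The added register in Lemma 1 takes care of the remaining off-diagonal conditions.

**Definition 4.** A *sharing* of residues $a_1,\dots,a_K\in\mathbb Z_p$ consists of finite alphabets $\mathcal A_i$, *charges* $c_i:\mathcal A_i\to\mathbb Z_p$, and distributions $\mu_1,\dots,\mu_K$ on $\prod_i\mathcal A_i$ with disjoint supports, such that:

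1. $\sum_i c_i(\xi_i)=a_s$ for every string $\xi$ in the support of $\mu_s$;
2. all the $\mu_s$ have the same marginal on each set of at most $k$ sites.

Its *size* is $\prod_i|\mathcal A_i|$.

An affine change of the charges turns a sharing of two distinct residues into a sharing of any other two. For $M_p$ it is thus enough to share some pair of distinct residues.

**Lemma 1.** *Suppose $U_a$ has eigenvalues $\omega^{a_1},\dots,\omega^{a_K}$, and these residues have a sharing of size $Z$. Then there is a $t$-protected implementation on the sites of the sharing together with $O(t+\log Z)$ undriven qubits.*

*Proof.* By the existence of good quantum codes [17], there is a code of dimension at least $Z$ and distance greater than $k$ on $O(k+\log Z)$ qubits. Choose orthonormal codewords $|\bar\xi\rangle$ in it, one for each string $\xi$. Let $V$ send the $s$-th eigenvector of $U_a$ to
$$|\psi_s\rangle=\sum_\xi\sqrt{\mu_s(\xi)}\;|\xi\rangle|\bar\xi\rangle .$$
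Let $U_i$ multiply the letter $\xi_i$ by $\omega^{c_i(\xi_i)}$, and leave the added qubits undriven. The product of the $U_i$ multiplies $|\psi_s\rangle$ by $\omega^{a_s}$, which gives condition 1 of Definition 2.

For condition 2 it suffices to take $E=E_1\otimes E_2$, with each factor acting on at most $k$ sites of its register. Since $\langle\bar\xi|E_2|\bar\zeta\rangle=\lambda\,\delta_{\xi\zeta}$ for some $\lambda$,
$$\langle\psi_s|E|\psi_{s'}\rangle=\lambda\sum_\xi\sqrt{\mu_s(\xi)\mu_{s'}(\xi)}\;\langle\xi|E_1|\xi\rangle .$$
For $s\ne s'$ this vanishes, because the supports are disjoint. For $s=s'$ it depends only on a marginal on at most $k$ sites, so it is independent of $s$. ∎

On a qubit we identify the two letters with $|+\rangle$ and $|-\rangle$. This makes $U_i$ an $x$ rotation, up to a phase.

Write $X\approx Y$ when two random vectors have the same moments up to total degree $k$. This relation is preserved by affine maps and by sums of independent terms. The next lemma hides a fractional shift behind integer randomness. In part (ii), the total amount of randomness does not grow with the dimension.

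**Lemma 2.**

*(i) For $0<\alpha<1$ there are random $X,Y\in\{0,\dots,t\}$ with $X+\alpha\approx Y$.*

*(ii) Let $S=\{\beta\in\mathbb Z_{\ge0}^J:\sum_j\beta_j\le k\}$. For $\alpha\in\mathbb R^J$ with $\|\alpha\|_1\le2^{-k-1}$, there are random $X,Y\in S$ with $X+\alpha\approx Y$.*

*Proof.* (i) The divided difference on the $k+2$ points
$$0<\alpha<1<1+\alpha<\dots<t<t+\alpha$$
annihilates all polynomials of degree at most $k$, and its coefficients alternate in sign. Its positive and negative parts therefore have equal mass. Normalized, they are the two required distributions.

(ii) For $x\in\mathbb R^J$ put $x_0=k-\sum_{j\ge1}x_j$, and use the same convention for points of $S$. For $\gamma\in S$, the polynomial
$$\Lambda_\gamma(x)=\prod_{j=0}^J\binom{x_j}{\gamma_j}$$
has degree at most $k$ and equals 1 at $\gamma$. It vanishes at every other $\beta\in S$, since some $\beta_j<\gamma_j$. As $|S|=\binom{J+k}{k}$, these polynomials form a basis of the polynomials of degree at most $k$. Hence, with $W_{\gamma\beta}=\Lambda_\gamma(\beta+\alpha)$, every such polynomial $g$ satisfies
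$$g(\beta+\alpha)=\sum_{\gamma\in S}W_{\gamma\beta}\,g(\gamma).\tag{1}$$

Put $\alpha_0=-\sum_{j\ge1}\alpha_j$ and $\theta=\sum_{j\ge0}|\alpha_j|\le2^{-k}$. The entry $(W-I)_{\gamma\beta}$ is the coefficient of $z_0^{\gamma_0}\cdots z_J^{\gamma_J}$ in
$$\prod_{j=0}^J(1+z_j)^{\beta_j}\cdot\Big(\prod_{j=0}^J(1+z_j)^{\alpha_j}-1\Big).$$
The coefficients of $(1+z)^{\alpha_j}$ are bounded in absolute value by those of $(1-z)^{-|\alpha_j|}$. Every nonconstant coefficient of $(1-z)^{-\theta}$ is at most $\theta$. Therefore
$$\sum_\gamma|(W-I)_{\gamma\beta}|\le[z^k]\,(1+z)^k\big((1-z)^{-\theta}-1\big)\le\theta\,(2^k-1)<1 .$$

Let $D$ be the entrywise absolute value of $W-I$. Take any nonzero vector $v\ge0$ and set $u=\sum_{n\ge0}D^nv$, which converges by the last bound. Then $u\ge0$ and
$$Wu\ge u-Du=v\ge0 .$$
Taking $g=1$ in (1) shows that $u$ and $Wu$ have the same total mass. Normalize them, and draw $X$ from $u$ and $Y$ from $Wu$. Equation (1) gives $\mathbb E\,g(X+\alpha)=\mathbb E\,g(Y)$. ∎

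Now consider a finite set of *types*, each with a charge in $\mathbb Z_p$. We identify each type with its unit vector and extend the charge linearly to integer vectors. A *relation* is an integer vector of charge zero. Given a list of relations $b_1,\dots,b_J$, the *cost* of a vector is the least $\|\alpha\|_1$ among its real representations $\sum_j\alpha_jb_j$.

The point is that a vector of nonzero charge can have small cost. Lemma 2 then hides it among vectors of charge zero. The idea of a doubling chain comes from Simons' example of random variables with the same marginals but sums of different expectation [18].

**Lemma 3.** *Suppose a type $f_0$ of charge 1 has cost at most 4. Put $h=k+3$, and add types $f_1,\dots,f_h$, where $f_i$ has charge $2^{-i}\bmod p$. Then there are random integer vectors $N_0\approx N_1$ of charges $0$ and $2^{-h}$, respectively. Each is a sum of at most $k$ listed relations, repetitions allowed, plus a vector supported on $f_0,\dots,f_h$ with entries in $[-2k,2k]$.*

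*Proof.* Write $f_0=\sum_j\alpha_jb_j$ with $\|\alpha\|_1\le4$. The vectors $d_i=2f_i-f_{i-1}$ are relations, and
$$f_h=\sum_{i=1}^h2^{-(h-i+1)}d_i+\sum_j2^{-h}\alpha_jb_j .$$
Apply Lemma 2(i) to each coefficient $2^{-(h-i+1)}$, obtaining $X_i,Y_i$. Apply Lemma 2(ii) to $2^{-h}\alpha$, obtaining $X',Y'$. Take these pairs independently and set
$$N_0=\sum_iY_id_i+\sum_jY'_jb_j,\qquad N_1=f_h+\sum_iX_id_i+\sum_jX'_jb_j .$$
Substituting the expansion of $f_h$ shows that $N_1\approx N_0$. The charges and the bounds follow from the definitions. ∎

To obtain a sharing, we take a group of sites and arrange letters on it uniformly at random, with multiplicities that are affine functions of $N_s$. Different groups are arranged independently. Given $N_s$, the probability that $j$ specified sites show specified letters is a constant times a product of falling factorials of the multiplicities. This is a polynomial of degree at most $j$ in $N_s$. Thus $N_0\approx N_1$ gives equal marginals on any $k$ sites.

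The relations below have entries of absolute value at most 3, so all entries of $N_s$ lie in $[-5k,5k]$. The *block* of a type $y$ is a group of $10k$ binary sites, exactly $5k+(N_s)_y$ of which hold the letter 1. That letter carries the charge of $y$, and the letter 0 carries charge zero. The offset $5k$ adds the same constant to both total charges.

*Proof of Theorem 1(a).* Let $w=2^\nu$ be the least power of two with $w^w>p$. Then $2\le w\le p$ and $w=O(\log p/\log\log p)$. Let $H$ be a $w\times w$ matrix with entries $\pm1$ and $H^{\mathsf T}H=wI$, indexed from 0. The use of Hadamard matrices to generate very large weights is inspired by [19].

Take types $x_0,\dots,x_w$, where $x_i$ has charge $w^i$. Take also types $y_0,\dots,y_{w-1}$, where $y_j$ has charge $\sum_{i<w}H_{ji}w^i$. For $i,j<w$, list the relations
$$A_j=\sum_{i<w}H_{ji}x_i-y_j,\qquad B_i=\sum_{j<w}H_{ji}y_j-x_{i+1}.$$
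They satisfy
$$wx_i-x_{i+1}=B_i+\sum_jH_{ji}A_j ,$$
so $wx_i-x_{i+1}$ has cost at most $w+1$. By telescoping, $w^ix_0-x_i$ has cost at most
$$(w+1)\frac{w^i-1}{w-1}\le3w^i .$$

Write $p=\sum_{i<w}p_iw^i$ with $0\le p_i<w$. For $0\le l<\nu$, let $P_l$ be the sum of those $x_i$ for which bit $l$ of $p_i$ is 1. Add types $z_1,\dots,z_{\nu-1}$, put $z_0=z_\nu=0$, and list
$$C_l=P_l+2z_{l+1}-z_l\qquad(0\le l<\nu).$$
Choose the charges of $z_{\nu-1},\dots,z_1$ in turn so that $C_{\nu-1},\dots,C_1$ are relations. The sum $\sum_l2^lC_l=\sum_ip_ix_i$ has charge $p\equiv0$, so $C_0$ is a relation too. This sum has cost less than $w$. Finally,
$$p\,x_0=\sum_ip_i\,(w^ix_0-x_i)+\sum_ip_ix_i$$
has cost at most $3p+w\le4p$. Hence $x_0$ has cost at most 4.

Apply Lemma 3 with $f_0=x_0$, and give every type a block. This is a sharing of two distinct residues on $10k(2w+\nu+k+3)$ binary sites. Lemma 1 completes the proof. ∎

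*Proof of Theorem 1(b).* Let $\nu=\lfloor\log p\rfloor$ and $u_j=\lfloor p/2^j\rfloor$. Then $u_0=p$, $u_\nu=1$ and $u_j=2u_{j+1}+\epsilon_j$ with $\epsilon_j\in\{0,1\}$.

Take a type $f_0$ of charge 1. For $0\le j<\nu$, take types $e_j$ and $\bar e_j$ of charges $u_j$ and $-u_j$. With the convention $e_\nu=f_0$, list the relations
$$e_0,\qquad F_j=e_j+\bar e_j,\qquad R_j=2e_{j+1}+\epsilon_jf_0+\bar e_j\qquad(0\le j<\nu).$$
Telescoping gives
$$pf_0=e_0+\sum_{j<\nu}2^j(R_j-F_j),$$
so $f_0$ has cost at most $2^{\nu+1}/p\le2$. Apply Lemma 3, and give blocks to $f_0,\dots,f_h$.

In each listed relation, the entries on the other $2\nu$ types are nonnegative and sum to at most 3. In $N_s$ they are therefore nonnegative and sum to at most $3k$. Place all these types in one group of $3k$ sites. Its alphabet consists of the $2\nu$ types and a blank letter of charge zero, which fills the unused sites.

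The resulting sharing has size $2^{10k(k+4)}(2\nu+1)^{3k}$. Lemma 1 completes the proof. ∎

### 3.2 Minimum Size of the Mapping

For fixed $t$, part (a) is optimal up to a constant factor, and part (b) up to a constant factor in the exponent.

**Theorem 2.** *Every $t$-protected implementation of $M_p$ on $m$ qubits satisfies $p\le\lceil m/t\rceil^m$, and hence $m\ge(1-o(1))\log p/\log\log p$. For fixed $t$, every $t$-protected implementation on sites of any dimensions has at least $(\log p)^{t-o(1)}$ states.*

*Proof.* We combine the pigeonhole principle with a weak form of the angle bound of Ehara and Haruna [12], whose short proof we include.

Let $0<n<p$. Suppose $U_i^n=e^{2\pi iG_i}$ up to a phase, where $G_i$ is Hermitian with spectrum in an interval of length $s_i$. We claim that
$$\sum_is_i\ge t.\tag{2}$$
Put $G=\sum_iG_i$. The states $V|+\rangle$ and $V|-\rangle$ are eigenvectors of $e^{2\pi iG}$ with different eigenvalues. Their spectral distributions for $G$ thus lie in different cosets of $\mathbb Z$. If (2) fails, the first distribution is supported on at most $t$ points $g_j$. The operator $\prod_j(G-g_j)^2$ then has expectation zero in $V|+\rangle$ and positive expectation in $V|-\rangle$. But it is a sum of operators acting on at most $2t$ sites, which contradicts Definition 2.

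For qubits, each $U_i$ has one relative eigenphase, which we measure in turns. Divide $[0,1)^m$ into boxes of side $1/B$, where $B=\lceil m/t\rceil$. If $p>B^m$, two of the powers $0,\dots,p-1$ have their phase vectors in the same box. Their difference $n$ allows $s_i<1/B$ for all $i$, contradicting (2).

For general sites, note that $m>2t$, and order them so that $q_1\ge\dots\ge q_m$. The sites $i\ge t$ have fewer than $mq_t$ relative eigenphases in total. If $p>(2m)^{mq_t}$, the same argument gives an $n$ with $s_i<1/m$ on all these sites. The other $t-1$ sites always allow $s_i<1$, so (2) fails again. Hence $p\le(2m)^{mq_t}$.

If $Q\le(\log p)^t$, then $m\le\log Q\le t\log\log p$, and so $q_t\ge(\log p)^{1-o(1)}$. Since $Q\ge q_t^{\,t}$, the result follows. ∎

### 3.3 Single-Qubit Gate Performance

We next bound what further pulse design can achieve on one qubit.

**Proposition 1.** *Let a qubit obey the Bloch equations with times $T_1,T_2$, and put $T=\max(T_1,T_2)$. Suppose every symbol triggers the same control pulse, of any shape and of duration at least $\tau$. For any initial state and final measurement, a supported length $L$ satisfies*
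$$L<2p+\frac{T}{\tau}\,\ln\frac1{\cos^2(\pi/2p)-2\varepsilon}.$$

*Proof.* Assume $L\ge p$. Choose $0<j<p$ with $2j\equiv(p+1)/2\pmod p$, so that $f(j)=\sin^2(\pi/2p)$. Let $n$ be the largest multiple of $p$ with $n+j\le L$. Then $n>L-2p$, and the device's acceptance probabilities for $a^n$ and $a^{n+j}$ differ by at least $\cos^2(\pi/2p)-2\varepsilon$.

The two final states arise by applying the same $n$ pulses to two states. The control rotates the difference of their Bloch vectors, and relaxation shrinks it at rate at least $1/T$. The acceptance probabilities therefore differ by at most $e^{-n\tau/T}$. Comparing the two bounds gives the result. ∎

At a fixed ratio $T_1/T_2$, the error per pulse is of order $\tau/T$ (Appendix B). For fixed $p$, a single qubit is thus limited to $L=O(1/\eta)$.

### 3.4 Protected Square Gate Performance

Let $\Gamma_r$ be the $(t+1)$-th moment of a geometric variable on $\{1,2,\dots\}$ with mean $r$. Then $\Gamma_1=1$ and $\Gamma_r\le(t+1)!\,r^{t+1}$. For $t=1$ we have $\Gamma_r=2r^2-r$.

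**Theorem 3.** *For a $t$-protected implementation on $m$ sites and $n\ge1$, the noisy device accepts $a^n$ with a probability that differs from $f(n)$ by at most*
$$\sigma+\frac12\Big(1+\frac{n-1}{r}\Big)\left[\binom m{t+1}\Gamma_r\,\eta^{t+1}+\kappa\right].\tag{3}$$

*Proof.* The recoveries divide the word into runs. Over a run of $\ell$ symbols, site $i$ undergoes $\mathcal N_i\,\mathcal U_i^\ell$, where $\mathcal N_i=\mathrm{id}+\Delta_i$ is a channel and $\|\Delta_i\|_\diamond\le\ell\eta$. The ideal pulses perform $U_a^\ell$ on the code. Expand the remaining noise as
$$\bigotimes_i\mathcal N_i=\sum_{S}\Delta_S,\qquad\Delta_S=\bigotimes_{i\in S}\Delta_i ,$$
where $S$ runs over sets of sites.

If $1\le|S|\le t$, then $\Delta_S$ is a signed sum of channels on $S$ whose coefficients add up to zero. Each of these channels is corrected, so $\mathcal R\Delta_S\mathcal V=0$.

Group the sets with $|S|>t$ by the set $S'$ of their $t+1$ smallest elements. Each group sums to $\Delta_{S'}\otimes\bigotimes_{i>\max S'}\mathcal N_i$, whose diamond norm is at most $(\ell\eta)^{t+1}$. On encoded states, a run followed by its recovery is therefore within
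$$\binom m{t+1}(\ell\eta)^{t+1}+\kappa$$
of the ideal evolution.

These distances add over the runs, and a probability changes by at most half their sum. A run starts at the first symbol with certainty, and at each later symbol with probability $1/r$. Given that it starts, its length is a geometric variable of mean $r$, truncated at the end of the word. Taking expectations and adding $\sigma$ gives (3). ∎

**Corollary 1.** *Assume $\sigma\le\varepsilon/2$. In (i) and (ii), fix $p$ and $t$, take any implementation from Theorem 1, and let $\eta\to0$.*

*(i) If $\kappa=O(\eta)$, the device supports $L=\Omega(\eta^{-(2t+1)/(t+1)})$ for a suitable $r$.*

*(ii) If $\kappa=O(\eta^{t+1})$, it supports $L=\Omega(\eta^{-(t+1)})$.*

*(iii) If $\kappa=0$ and $\eta$ is below an absolute constant, any length $L$ is supported with $O(\log(pL/\varepsilon))$ qubits.*

*Proof.* For (i), take $r=\eta^{-t/(t+1)}$. The bracket in (3) is then $O(\eta)$, so the error beyond $\sigma$ is $O(\eta+n\eta/r)$. For (ii), take $r=1$.

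For (iii), take $r=1$ and $t=\lceil\log(pL/\varepsilon)\rceil$ in Theorem 1(c). Then $m\le C(t+1)$ for an absolute constant $C$. For $\eta\le1/(2eC)$,
$$\binom m{t+1}\eta^{t+1}\le(eC\eta)^{t+1}\le2^{-t}\le\varepsilon/L .\qquad∎$$

Part (i) assumes no ideal component. Any recovery circuit with a fixed number of locations, each as noisy as a pulse, has $\kappa=O(\eta)$, and the circuit need not be fault tolerant. Already $t=1$ improves the length from $\eta^{-1}$ to $\eta^{-3/2}$.

Transversality is what makes this work. The pulses do not spread errors, so recovery is needed after only a vanishing fraction of the symbols. The mean time per symbol thus tends to $\tau$, the latency of the square pulse in [8].

### 3.5 Summary

Table 1 evaluates the bounds for $p=11$ with the Jakarta parameters reported in [8]. At this small modulus, known codes are shorter than those of Theorem 1, so we use them in Theorem 3. Appendix B gives the details.

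**Table 1.** Supported word length for $\mathrm{MOD}^{11}$. Measured entries refer to residues 0 / 3. The last four rows follow from (3) with $t=1$ and $\sigma=0.02$, rounded down.

| Implementation | $\eta$ | $\kappa$ | $r$ | 10% | 20% |
|---|---|---|---|---|---|
| Default gate, measured [8] | – | – | – | 66 / 58 | 132 / 135 |
| Square pulse, measured [8] | – | – | – | 539 / 795 | > 1,000 |
| Any one-qubit pulse (Proposition 1) | – | – | – | ≤ 2,065 | ≤ 4,499 |
| 14 qubits, identical pulses | $5.8\times10^{-4}$ | 0 | 1 | ≥ 5,200 | ≥ 11,700 |
| 7 qubits | $5.8\times10^{-4}$ | 0 | 1 | ≥ 22,600 | ≥ 50,900 |
| 7 qubits, with angle errors | $10^{-3}$ | 0 | 1 | ≥ 7,600 | ≥ 17,100 |
| 7 qubits, noisy recovery | $5.8\times10^{-4}$ | $10^{-4}$ | 3 | ≥ 2,300 | ≥ 5,200 |

The protected rows are guarantees within the model, so the fair comparison is with Proposition 1, which uses the same decoherence. Each of them exceeds that ceiling.

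These rows do not predict a gain on Jakarta itself. They require extra workspace and a recovery far more accurate than a circuit of that device's two-qubit gates would be. The saving in states is also asymptotic in $p$ and does not appear at $p=11$.

## 4 Conclusions and Future Works

Pulse design on one qubit can improve the supported word length only by a constant factor once the pulse duration is fixed. Encoding changes its growth rate from $\eta^{-1}$ to $\eta^{-(2t+1)/(t+1)}$ with all components noisy, and to $\eta^{-(t+1)}$ with accurate recovery. Each symbol still costs one square pulse per qubit. For fixed $t$, the optimal memory is $\Theta(\log p/\log\log p)$ qubits, or $(\log p)^{\Theta(t)}$ states on multilevel sites. Both are asymptotically below the $p$ states of a classical automaton.

The noise model leaves out leakage and crosstalk, and we have not optimized the recovery circuits. Both matter for a hardware test. On the theoretical side, it remains open whether Theorem 1(d) holds with a polylogarithmic number of states, and what the optimal size is when $t$ grows with $p$.

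## Appendix A Remaining Constructions

*Proof of Theorem 1(c).* The sharing below is essentially Sherstov's moment-matching construction for linear forms modulo an integer [20]. We include a proof.

Let $m=\lceil C(k+\log p)\rceil$ with $C$ a large constant, and choose $c_1,\dots,c_m\in\mathbb Z_p$ independently and uniformly. For $j\ne0$, the inequality $|1+\omega^{jc_i}|/2\le2^{-1/2}$ holds with probability at least $1/3$. By Hoeffding's inequality, it holds for fewer than $m/4$ indices with probability at most $e^{-m/72}<1/p$. Fix a choice for which it holds for at least $m/4$ indices, for every $j\ne0$.

Let $\xi$ be uniform on $\{0,1\}^m$, and let $\chi_A(\xi)=(-1)^{\sum_{i\in A}\xi_i}$. The following expectation factors over the coordinates, so for $|A|\le2k$ and $j\ne0$,
$$\big|\mathbb E\,\chi_A(\xi)\,\omega^{j\,c\cdot\xi}\big|\le2^{k-m/8}.$$
Fix $s\in\{0,1\}$. For sets $A,B$ of size at most $k$, define
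$$G_{AB}=p\,\mathbb E\big[\chi_A\chi_B\,\mathbf 1\{c\cdot\xi\equiv s\}\big].$$
Expanding the indicator in characters of $\mathbb Z_p$ gives $|G_{AB}-\delta_{AB}|\le p\,2^{k-m/8}$. There are at most $(em/k)^k$ such sets. For large $C$, every column of $G-I$ therefore has $\ell_1$ norm at most $1/3$.

The solution of $Gg=e_\emptyset$ then satisfies $\|g-e_\emptyset\|_1\le1/2$. Hence
$$\mu_s(\xi)=p\,2^{-m}\,\mathbf 1\{c\cdot\xi\equiv s\}\sum_Bg_B\chi_B(\xi)$$
is nonnegative, and $\sum_\xi\mu_s(\xi)\chi_A(\xi)=\delta_{A\emptyset}$ for $|A|\le k$. So $\mu_s$ is a probability distribution with uniform marginals on any $k$ sites. Apply Lemma 1. ∎

*Proof of Theorem 1(d).* We use the random automaton of [2, 21]. Let $K_0=\lceil(4/\delta)\ln(4p)\rceil+1$. For every $K\ge K_0$, Hoeffding's inequality and a union bound give residues $a_1,\dots,a_K$ with
$$\Big|\frac1K\sum_s\omega^{na_s}\Big|^2\le\delta\qquad\text{whenever }p\nmid n .$$
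Take $U_a=\mathrm{diag}(\omega^{a_s})$, start in the uniform superposition, and let $P_{acc}$ project onto that state. The left side above is then $f(n)$.

To share the $a_s$, we adapt the cube arrangement from private information retrieval [22]. Put $D=\lceil\sqrt{\log\log p}\,\rceil$, $B=\lceil K_0^{1/D}\rceil$ and $K=B^D$, and index the residues by $s\in[B]^D$. Use the sharing from part (b), normalized to share $(0,1)$. It has $m_0=O(t^2)$ sites and size $Z_0=2^{O(t^2)}(\log p)^{O(t)}$.

Given $s$, share each bit $\mathbf 1\{s_d=v\}$ independently, for $d\in[D]$ and $v\in[B]$. Call the resulting letters $\xi^{d,v}_i$. The new sites are indexed by $(i_1,\dots,i_D)\in[m_0]^D$. Such a site holds $\xi^{d,v}_{i_d}$ for all $d$ and $v$, and has charge
$$\sum_{v\in[B]^D}a_v\prod_{d=1}^Dc_{i_d}\big(\xi^{d,v_d}_{i_d}\big).$$

The sum of the charges over all sites is $\sum_va_v\prod_d\mathbf 1\{s_d=v_d\}=a_s$. Any $k$ new sites see at most $k$ letters of each bit sharing, so their marginal does not depend on $s$. All the sites together determine $s$, so the supports are disjoint.

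The logarithm of the size is at most $m_0^DDB\log Z_0=2^{O(\sqrt{\log\log p})}$. Apply Lemma 1. ∎

## Appendix B Backend Configuration and Codes for $p=11$

We take $\tau=17.78$ ns and the average values $T_1=146$ µs and $T_2=45$ µs from [8], and assume them for every qubit. The choice $\sigma=0.02$ is just above the readout errors listed there.

The relaxation generator has diamond norm at most $2/T_1$. The pure dephasing generator has diamond norm at most $1/T_2-1/(2T_1)$. Duhamel's formula then gives
$$\eta\le\tau\Big(\frac3{2T_1}+\frac1{T_2}\Big)<5.8\times10^{-4}.$$
An error of $\phi$ radians in the pulse angle adds at most $|\phi|$. Thus $\eta=10^{-3}$ allows angle errors up to $4\times10^{-4}$.

The 14-qubit code belongs to the permutation-invariant families discussed in [11, 12]. Let $|D_j\rangle$ be the normalized symmetric state with $j$ qubits in $|-\rangle$ and the others in $|+\rangle$. Set
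$$V|+\rangle=\frac{2|D_0\rangle+\sqrt7\,|D_{11}\rangle}{\sqrt{11}},\qquad V|-\rangle=\frac{\sqrt7\,|D_3\rangle+2|D_{14}\rangle}{\sqrt{11}}.$$
The four weights differ by at least 3, so no two-qubit operator $E$ connects them. The value $\langle D_j|E|D_j\rangle$ is a polynomial of degree at most 2 in $j$. In both codewords, $j$ has mean 7 and second moment 77. This proves condition 2 of Definition 2 for $t=1$.

Applying $R_x(-6\pi/11)$ to every qubit gives the two codewords the relative phase $e^{-18\pi i/11}=e^{4\pi i/11}$, which is condition 1. This is the pulse of [8] with its Rabi frequency multiplied by $-3/2$.

The seven-qubit rows rely on Zhang et al. [13], who report a seven-qubit code of distance 3 on which a product of $z$ rotations acts as the logical $R_z(2\pi/11)$. Doubling the angles and exchanging the $x$ and $z$ axes gives a 1-protected implementation of $M_{11}$.

## References

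1. C. Moore, J. P. Crutchfield, Quantum automata and quantum grammars. *Theor. Comput. Sci.* 237, 275 (2000).
2. A. Ambainis, R. Freivalds, 1-way quantum finite automata: strengths, weaknesses and generalizations. *FOCS*, 332 (1998).
3. C. Mereghetti et al., Photonic realization of a quantum finite automaton. *Phys. Rev. Res.* 2, 013089 (2020).
4. U. Birkan, Ö. Salehi, V. Olejar, C. Nurlu, A. Yakaryılmaz, Implementing quantum finite automata algorithms on noisy devices. arXiv:2105.06184.
5. Ö. Salehi, A. Yakaryılmaz, Cost-efficient QFA algorithm for quantum computers. arXiv:2107.02262.
6. A. Khadieva, Ö. Salehi, A. Yakaryılmaz, A representative framework for implementing quantum finite automata on real devices. arXiv:2406.11360.
7. M. Ziiatdinov, A. Khadieva, K. Khadiev, Shallow implementation of quantum fingerprinting with application to quantum finite automata. arXiv:2412.18823.
8. E. Willwock Lussi, L. Cavalcante de Sousa, J. Marchi, R. de Santiago, E. I. Duzzioni, Implementing a quantum finite automaton in IBMQ using custom control pulses. arXiv:2412.06977.
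9. D. Aharonov, M. Ben-Or, Fault-tolerant quantum computation with constant error rate. *SIAM J. Comput.* 38, 1207 (2008).
10. J. T. Anderson, T. Jochym-O'Connor, Classification of transversal gates in qubit stabilizer codes. *Quantum Inf. Comput.* 16, 771 (2016).
11. E. Kubischta, I. Teixeira, Permutation-invariant quantum codes with transversal generalized phase gates. *IEEE Trans. Inf. Theory* 71, 485 (2025).
12. K. Ehara, J. Haruna, Structure theorem and angle bound for transversal gates of quantum codes. arXiv:2612.16341.
13. C. Zhang, Z. Wu, S. Huang, B. Zeng, Transversal gates in nonadditive quantum codes. arXiv:2504.20847.
14. A. Meiburg, Constant rate codes with fully addressable transversal T: good codes, sparse checks. arXiv:2609.38996.
15. X. He, C. Zhang, S. Huang, B. Zeng, Finite classification of transversal diagonal gates beyond stabilizer codes. arXiv:2610.29955.
16. E. Knill, R. Laflamme, Theory of quantum error-correcting codes. *Phys. Rev. A* 55, 900 (1997).
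17. A. R. Calderbank, P. W. Shor, Good quantum error-correcting codes exist. *Phys. Rev. A* 54, 1098 (1996).
18. G. Simons, An unexpected expectation. *Ann. Probab.* 5, 157 (1977).
19. J. Håstad, On the size of weights for threshold gates. *SIAM J. Discrete Math.* 7, 484 (1994); N. Alon, V. H. Vũ, Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. *J. Combin. Theory A* 79, 133 (1997).
20. A. A. Sherstov, Optimal bounds for sign-representing the intersection of two halfspaces by polynomials. arXiv:0910.4224; The hardest halfspace. arXiv:1902.01765.
21. A. Ambainis, N. Nahimovs, Improved constructions of quantum automata. *Theor. Comput. Sci.* 410, 1916 (2009).
22. B. Chor, O. Goldreich, E. Kushilevitz, M. Sudan, Private information retrieval. *J. ACM* 45, 965 (1998).
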